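\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ST}{\mathsf{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Thin--wall limit for Q--balls]{Thin--wall limit of Q--balls to relativistic liquid drops via relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the free boundary relativistic Euler equations of a liquid from the complex Klein--Gordon equation with a potential of Coleman's type. This justifies, for the nonlinear dynamics and without symmetry, the description of large Q--balls as liquid drops. For a fixed potential the limit is a barotropic liquid body in vacuum, with positive pressure and under the Taylor sign condition. For nearly degenerate vacua the wall survives, and the limit is a stiff fluid enclosed by a relativistic membrane obeying the Young--Laplace law. In both cases finite energy solutions converge, with a rate, for as long as the limit flow is regular. The dimension and the background metric are arbitrary, and the flow may have vorticity.
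\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the limit $\epsilon\to0$ in the Klein--Gordon equation
\begin{equation}\label{kg}
\hbar^2\Box\phi=U'(|\phi|^2)\phi,\qquad U(\rho)=\lambda\rho+\frac{\hbar^2}{\epsilon^2}W(\rho),
\end{equation}
for a complex field $\phi$ on $\MM=[0,T]\times\mathbb{T}^n$, $n\geq2$. Here $\Box$ is the wave operator of a smooth Lorentzian metric $g$ of signature $(-,+,\dots,+)$, for which the level sets of $t=x^0$ are spacelike. The torus has arbitrary size, so that compactly supported data in $\mathbb{R}^n$ are covered by finite speed of propagation. The function $W\in C^\infty([0,\infty))$ is a double well:
\begin{equation}\label{W}
\begin{aligned}
&W(0)=W(1)=W'(1)=0,\qquad W'(0)>0,\qquad W>0\ \text{ in }(0,1),\\
&W''>0\ \text{ in }[1,\infty),\qquad \lim_{\rho\to\infty}W(\rho)/\rho=\infty,\qquad \rho W'(\rho)\leq CW(\rho)\ \text{ for }\rho\geq2.
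\end{aligned}
\end{equation}
The standard example is the sextic potential $W(\rho)=\rho(1-\rho)^2$. In Minkowski space, \eqref{kg} is Coleman's Q--ball model \cite{Col}
\[
\Box\phi=\big(\omega^2+W'(|\phi|^2)\big)\phi,\qquad \omega^2=\lambda\epsilon^2/\hbar^2,
\]
observed on lengths and times $1/\epsilon$ times larger than the thickness of the wall between the vacuum $\phi=0$ and the condensate $|\phi|\approx1$. We treat two regimes:
\[
\text{(I)}\quad \hbar=\epsilon,\ \lambda>0;\qquad\qquad \text{(II)}\quad \hbar=\sqrt\epsilon,\ \lambda\in\mathbb{R}.
\]
The first is that of a fixed potential with $\omega>0$. The second is that of degenerate \cite{Spe} or nearly degenerate vacua.

In both regimes the limit consists of a spacetime region $\Omega$, with timelike lateral boundary $\Gamma$ and outer unit normal $N$, and of a future timelike vector field $V$ on it. We denote by a dot the product given by $g$, and we set $X=-V\cdot V$. In regime (I) we obtain
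\begin{equation}\label{euler}
\left\{\begin{aligned}
&\dive(\bar\rho V)=0,\quad \nabla_VV+\tfrac12\nabla X=0,\quad X=U'(\bar\rho),\quad\bar\rho\geq1&&\text{in }\Omega,\\
&V\cdot N=0,\quad p=0&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
with pressure $p=\frac12(\bar\rho W'(\bar\rho)-W(\bar\rho))$. These are the relativistic Euler equations of a liquid body in vacuum, with velocity $V/\sqrt X$ and enthalpy $\sqrt X$. Their local existence theory is due to Oliynyk \cite{Oli} and to Ginsberg and Lindblad \cite{GL}; see also \cite{MSW}. In regime (II) we obtain
\begin{equation}\label{drop}
\left\{\begin{aligned}
&\dive V=0,\quad \nabla_VV+\tfrac12\nabla X=0&&\text{in }\Omega,\\
&V\cdot N=0,\quad p=\sigma H&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
where $p=\frac12(X-\lambda)$, $H=\dive_\Gamma N$ is the Lorentzian mean curvature, and $\sigma=\int_0^1\sqrt{W(a^2)}\,da$. Since $H$ contains the acceleration of $\Gamma$, the wall has inertia as well as tension.

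The picture of a large Q--ball as a drop of ``Q--matter'' goes back to \cite{Col}, where its sound and surface waves are computed at the linear level. It is supported by the study of stationary solutions \cite{MS} and by numerical evidence of capillary instabilities \cite{Chen}, and effective theories of superfluids with a surface have been developed \cite{ABJK}. To our knowledge it has not been proved for the nonlinear dynamics. The mathematical theory of Q--balls covers existence and orbital stability \cite{Sha,BBBM}, and the motion of solitons which shrink to points \cite{Stu}, but not changes of shape of order one.

The closest results fall into two groups. Salvi \cite{Sal} derived the relativistic Euler equations from the Klein--Gordon equation in $\mathbb{R}^{1+3}$ by modulating the stress--energy tensor. The potential there is a convex power, the limit density is regular in the whole space, and there is no wall. On the other side, Jerrard \cite{Jer} proved that the walls of a real field follow timelike minimal surfaces (see also \cite{dPJM}), and Galv\~ao-Sousa and Jerrard \cite{GJ} obtained walls whose mean curvature is a function prescribed in the equation. In these works there is no fluid. Here the wall and the fluid are made of the same field, and each drives the other.

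Our main results are Theorems \ref{thmI} and \ref{thmII}. The first states that, if the densities of energy, momentum and charge converge weakly at $t=0$ to those of a regular solution of \eqref{euler}, with positive pressure and the Taylor sign, then the whole stress--energy tensor and the current converge in $L^\infty(0,T;L^1)$. Every such flow, rotational or not, is attained with rate $\sqrt{\epsilon|\log\epsilon|}$. The second gives the corresponding convergence to \eqref{drop}, including the stress carried by the wall, with an algebraic rate whose exponent depends on $T$. No relation between $\epsilon$ and the initial error is required, and vortices are allowed.

The proofs use the relative entropy method. We treat the gradient of the amplitude as a second velocity, as was done with the \emph{drift velocity} of Korteweg fluids by Bresch, Gisclon and Lacroix-Violet \cite{BGL} and, in a relaxation limit, by Cianfarani Carnevale and Lattanzio \cite{CL}. As in \cite{Sal}, we contract a modulated stress--energy tensor with $V$. In regime (I) the potential is not convex, but $V$ can be continued outside $\Omega$ so that the relative entropy is nonnegative. The pressure then weighs the displacement of the boundary, much as in the distance functional of \cite{IPTT}. In regime (II) we compare the drift velocity with that of a planar wall. This produces a Lorentzian form of the functional of Fischer, Laux and Simon \cite{FLS}, to which we add a weighted volume error as in \cite{FH}.

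The main difficulty arises at this point. The flow stretches the wall in the normal direction, and this creates a term which is linear in the error. For the Navier--Stokes/Allen--Cahn system the analogous term is controlled by dissipation \cite{AFM}, of which \eqref{kg} has none. We remove it by testing the equation with the generator of dilations of the wall profile, written as a function of $|\phi|$. This costs a logarithm, which an argument of Yudovich type \cite{Yud} can absorb.

The paper is organized as follows. Section \ref{sec:formal} identifies the two limits formally. In Section \ref{sec:relen} we prove the relative entropy identity for regime (I), and in Section \ref{sec:stab} we deduce stability and convergence. Section \ref{sec:II} is devoted to regime (II).

\section{Asymptotic expansion and formal thin--wall limits}\label{sec:formal}
We identify vectors and one--forms through $g$, while $|\cdot|$ is the Euclidean norm of the components. For complex numbers, $\langle z_1,z_2\rangle=\operatorname{Re}(\bar z_1z_2)$. The current and the stress--energy tensor of \eqref{kg} are
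\[
J=\hbar\langle i\phi,\nabla\phi\rangle,\qquad
\TT_{\alpha\beta}=\hbar^2\langle\nabla_\alpha\phi,\nabla_\beta\phi\rangle-\tfrac12\big(\hbar^2\langle\nabla^\gamma\phi,\nabla_\gamma\phi\rangle+U(|\phi|^2)\big)g_{\alpha\beta},
\]
and smooth solutions satisfy
\begin{equation}\label{cons}
\dive J=0,\qquad\dive\TT=0.
\end{equation}
We write $a=|\phi|$, $\rho=a^2$, and
\[
f(a)=\sqrt{W(a^2)}\ \text{ for }0\leq a\leq1,\qquad f(a)=0\ \text{ for }a>1 .
\]
By \eqref{W}, on $[0,1]$ the function $f$ is smooth and comparable to $a(1-a)$. Hence the wall profile, defined by
\[
q'=-f(q),\qquad q(0)=\tfrac12,
\]
decreases from $1$ to $0$ and reaches both limits exponentially fast. Moreover $\int_{\mathbb{R}}(q')^2=\sigma$.

The following computation is formal and is not used in the proofs. For $\phi=ae^{i\theta/\hbar}$ and $V=\nabla\theta$, equation \eqref{kg} becomes
\[
\dive(\rho V)=0,\qquad \hbar^2\Box a=a\big(U'(\rho)-X\big),
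\]
and $\nabla_VV+\frac12\nabla X=0$ because $V$ is a gradient. In the bulk we drop $\hbar^2\Box a$. This gives $X=U'(\rho)$ in regime (I), and $\rho=1$ at leading order in regime (II). Near the wall we expand in the variable $d/\epsilon$, where $d$ is the signed distance to $\Gamma$. The continuity equation gives $V\cdot N=0$. In regime (I) a profile joining the liquid to the vacuum exists only if $p=0$. In regime (II) we set $a=q+\epsilon q_1+\cdots$ and find
\begin{align*}
&O(\epsilon^{-1}):&&q''=(ff')(q);\\
&O(1):&&q_1''-(ff')'(q)\,q_1=-Hq'-2pq.
\end{align*}
Multiplying the last relation by $q'$ and integrating, we get $p=\sigma H$.

We now fix the geometric setting. Throughout, $\Omega=\{\vartheta<0\}$ and $\Gamma=\{\vartheta=0\}$, where $\vartheta\in C^2(\MM)$ and $\nabla\vartheta\neq0$ on $\Gamma$, and $\chi$ is the indicator function of $\Omega$. As the timelike field $V$ is tangent to $\Gamma$, the spatial gradient of $\vartheta$ does not vanish there. Therefore a Lipschitz function which vanishes on $\Gamma$ is $O(|\vartheta|)$, and on each time slice the set $\{|\vartheta|<r\}$ has measure at most $Cr$. Splitting the integral at $|\vartheta|=r$ and optimizing in $r$, we obtain
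\begin{equation}\label{split}
\int h\,d\mu\leq C\Big(\int h|\vartheta|\,d\mu\Big)^{1/2}\qquad\text{whenever }0\leq h\leq1 .
\end{equation}
Here and below, integrals are over a time slice and $d\mu=\sqrt{|\det g|}\,dx$. Constants, including those implied by $O(\cdot)$ and $\simeq$, depend only on $\MM$, $g$, $W$, $\lambda$ and the limit flow.

\section{Relative entropy identity for a fixed potential}\label{sec:relen}
We begin with the class of solutions, and with identities which hold in both regimes.

\begin{definition}\label{ws}
A \emph{conservative finite energy solution} of \eqref{kg} is a function
\[
\phi\in C([0,T];H^1(\mathbb{T}^n))\cap C^1([0,T];L^2(\mathbb{T}^n)),\qquad W(|\phi|^2)\in C([0,T];L^1(\mathbb{T}^n)),
\]
which satisfies \eqref{kg} and \eqref{cons} in the sense of distributions.
\end{definition}

Remark \ref{weak} extends our results to weak solutions which exist for all data, all $n$ and all $W$. Following the polar factorization of \cite{AM}, let $\mathsf e=\phi/a$ where $a>0$, and $\mathsf e=1$ elsewhere. Given a future timelike field $V\in C^2(\MM)$, define real vector fields $v$ and $y$ by
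\begin{equation}\label{vy}
\hbar\nabla\phi-iV\phi=\mathsf e\,(v+iy).
\end{equation}
Then $v=\hbar\nabla a$ a.e. Up to the weight $\sqrt\rho$, $v$ is the drift velocity and $y$ is the error on $V$. We set
\[
Q[v]=v\otimes v-\tfrac12(v\cdot v)g,\qquad \ST=Q[v]+Q[y]-\tfrac12\big(U(\rho)-X\rho\big)g,\qquad R=\nabla_VV+\tfrac12\nabla X .
\]
Since $V$ and $-\nabla t$ are future timelike, the dominant energy property of $Q$ gives
\begin{equation}\label{dec}
-(Q[v]V)^0\simeq|v|^2\qquad\text{for every vector }v.
\end{equation}

\begin{lemma}\label{basic}
Let $\phi$ be as in Definition \ref{ws}. Then
\begin{gather}
J=\rho V+ay,\qquad \TT=\ST+a\big(V\otimes y+y\otimes V-(V\cdot y)g\big)+\rho V\otimes V,\label{TS}\\
\ST V=\TT V+XJ,\label{SV}\\
\dive(\ST V)=\ST:\nabla V+a\,y\cdot(R-V\dive V)+\tfrac12\rho\,V\cdot\nabla X.\label{divSV}
\end{gather}
Moreover, if $G$ is Lipschitz and piecewise $C^1$ on $[0,\infty)$, with $G(0)=0$, then
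\begin{equation}\label{ampl}
\dive\big(\hbar G(a)v\big)=G'(a)\,v\cdot v+\frac{G(a)}{a}\,y\cdot y+2G(a)\,V\cdot y+aG(a)\big(U'(\rho)-X\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\hbar\nabla\phi=\mathsf e(v+i(y+aV))$, so that $\TT=Q[v]+Q[y+aV]-\frac12U(\rho)g$. Expanding this gives \eqref{TS}, and contracting with $V$ gives \eqref{SV}. By \eqref{cons}, $\dive(\ST V)=\TT:\nabla V+J\cdot\nabla X$. Since $V^\beta\nabla_\alpha V_\beta=-\frac12\nabla_\alpha X$,
\[
\TT:\nabla V=\ST:\nabla V+a\,y\cdot\big(\nabla_VV-\tfrac12\nabla X-V\dive V\big)-\tfrac12\rho\,V\cdot\nabla X,
\]
and \eqref{divSV} follows.

The field $G(a)\mathsf e$ is a Lipschitz function of $\phi$, and
\[
\hbar\nabla(G(a)\mathsf e)=\mathsf e\Big(G'(a)v+i\frac{G(a)}{a}(y+aV)\Big)\quad\text{a.e.}
\]
The values given to $G'$ at corners and to $G/a$ at $0$ are irrelevant, because $v=0$ a.e.\ on level sets of $a$, and $y=0$ a.e.\ on $\{a=0\}$. By \eqref{W}, both $U'(\rho)\phi$ and $\rho U'(\rho)$ are integrable. If $G$ is bounded, mollification allows us to test \eqref{kg} with $\zeta G(a)\mathsf e\in H^1\cap L^\infty$, where $\zeta$ is a smooth test function, and this is \eqref{ampl}. In general we apply the result to $G(\min(a,j))$ and let $j\to\infty$ by dominated convergence.
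\end{proof}

From here to the end of Section \ref{sec:stab} we are in regime (I).

\begin{definition}\label{body}
A \emph{regular liquid body} is a solution of \eqref{euler} with $V\in C^2(\overline\Omega)$ future timelike, such that $p>0$ in $\Omega$ and the Taylor sign condition $N\cdot\nabla p<0$ holds on $\Gamma$.
\end{definition}

On $\Gamma$ we have $\bar\rho=1$ and $X=\lambda$, and in $\Omega$ we have $\nabla p=\frac12\bar\rho\nabla X$. By the Taylor condition, any $C^2$ extension of $V$ has $X<\lambda$ just outside $\overline\Omega$. With a cutoff we glue its $X$ to the constant $\lambda/2$, and its direction to that of $-\nabla t$. This yields a future timelike $V\in C^2(\MM)$ such that
\begin{equation}\label{taylor}
X-\lambda\simeq|\vartheta|\ \text{ in }\Omega,\qquad \lambda-X\simeq|\vartheta|\ \text{ outside }\Omega .
\end{equation}
As $V$ is tangent to $\Gamma$, both $V\cdot\nabla X$ and $\dive V=-V\cdot\nabla\log\bar\rho$ vanish there. Thus
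\begin{equation}\label{small}
|V\cdot\nabla X|+|\dive V|\leq C|\vartheta|,\qquad |R|\leq C|\vartheta|(1-\chi).
\end{equation}
We extend $\bar\rho$ and $p$ by zero, so that $p$ is Lipschitz and $\nabla p=\frac12\bar\rho\nabla X$ a.e.\ in $\MM$. We set
\[
\bar J=\bar\rho V,\qquad\bar\TT=\bar\rho\,V\otimes V+pg .
\]
By \eqref{SV}, the relative entropy current $\eta=-\ST V+pV$ has the two expressions
\begin{equation}\label{etaI}
\eta=-(\TT-\bar\TT)V-X(J-\bar J)=-(Q[v]+Q[y])V+FV,
\end{equation}
where
\[
2F=U(\rho)-X\rho+2p=\begin{cases}W(\rho)-W(\bar\rho)-W'(\bar\rho)(\rho-\bar\rho)&\text{in }\Omega,\\ W(\rho)+(\lambda-X)\rho&\text{outside }\Omega.\end{cases}
\]

\begin{theorem}\label{relI}
Let $\phi$ be as in Definition \ref{ws} and let $(\Omega,V)$ be a regular liquid body. Then
\begin{equation}\label{idI}
\begin{split}
\dive\Big(\eta-\frac\epsilon2\,av\dive V\Big)={}&-(Q[v]+Q[y]):\nabla V+\Big(F-\frac{v\cdot v+y\cdot y}{2}\Big)\dive V\\
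&-a\,y\cdot R-\frac\epsilon2\,a\,v\cdot\nabla\dive V-\frac12\Pi,
\end{split}
\end{equation}
where $\Pi=(\rho-\bar\rho)V\cdot\nabla X+\rho\big(U'(\rho)-X\big)\dive V$.
\end{theorem}

\begin{proof}
We have $\ST=Q[v]+Q[y]-(F-p)g$ and $\dive(pV)=p\dive V+\frac12\bar\rho\,V\cdot\nabla X$. Hence \eqref{divSV} gives
\[
\dive\eta=-(Q[v]+Q[y]):\nabla V+(F+aV\cdot y)\dive V-a\,y\cdot R-\tfrac12(\rho-\bar\rho)V\cdot\nabla X .
\]
By \eqref{ampl} with $G(a)=a$,
\[
2aV\cdot y=\dive(\epsilon av)-v\cdot v-y\cdot y-\rho\big(U'(\rho)-X\big).
\]
Substituting this in the previous relation proves \eqref{idI}.
\end{proof}

\section{Stability result and convergence to the liquid body}\label{sec:stab}
We measure the distance between the field and the liquid by
\[
\Psi(t)=\int\eta^0\,d\mu .
\]
Fix $\rho_*\geq2+\sup\bar\rho$ such that $W(\rho)\geq2(1+\max X)\rho$ for $\rho\geq\rho_*$. Let $E$ be the set of points of $\Omega$ at which $\frac12\leq\rho\leq\rho_*$.

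\begin{lemma}\label{coer}
There is $c>0$ such that $F\geq c(\rho-\bar\rho)^2$ in $E$, and
\[
F\geq c\big(W(\rho)+|\vartheta|(\rho+\chi)\big)\quad\text{outside }E .
\]
In particular $\eta^0\simeq|v|^2+|y|^2+F$ and $\rho\leq C(1+F)$.
\end{lemma}

\begin{proof}
Outside $\Omega$ the claim follows from \eqref{taylor}. In $\Omega$, convexity on $[1,\infty)$ gives $W(\bar\rho)\leq W'(\bar\rho)(\bar\rho-1)$, that is, $2p\geq W'(\bar\rho)=X-\lambda$. Hence
\begin{equation}\label{Flow}
2F\geq W(\rho)+(X-\lambda)(1-\rho).
\end{equation}
For $\rho<\frac12$ we conclude by \eqref{taylor}, and for $\rho>\rho_*$ we get $2F\geq\frac12W(\rho)+\rho$.

Finally, $2F/(\rho-\bar\rho)^2$ extends to a continuous function of $(\rho,\bar\rho)\in[\frac12,\rho_*]\times[1,\rho_*]$. It equals $\frac12W''(\bar\rho)>0$ on the diagonal. Off the diagonal it is positive, by strict convexity if $\rho\geq1$ and by \eqref{Flow} if $\rho<1$. So it has a positive minimum.
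\end{proof}

\begin{theorem}\label{thmI}
In regime {\rm(I)}, let $(\Omega,V)$ be a regular liquid body on $[0,T]$. There are $C$ and $\epsilon_0>0$ such that, for $\epsilon\leq\epsilon_0$, every conservative finite energy solution of \eqref{kg} satisfies, for all $t\in[0,T]$,
\begin{gather}
\Psi(t)\leq C\big(\Psi(0)+\epsilon^2\big),\label{stabI}\\
\|(\rho-\bar\rho)(t)\|_{L^1}+\|(J-\bar J)(t)\|_{L^1}+\|(\TT-\bar\TT)(t)\|_{L^1}\leq C\big(\Psi(t)^{1/2}+\Psi(t)\big).\label{convI}
\end{gather}
In particular, if $J^0\to\bar J^0$ and $\TT^{0\beta}\to\bar\TT^{0\beta}$, $0\leq\beta\leq n$, in $\mathcal D'(\mathbb{T}^n)$ at $t=0$ as $\epsilon\to0$, then $(\rho,J,\TT)\to(\bar\rho,\bar J,\bar\TT)$ in $L^\infty(0,T;L^1)$.
\end{theorem}

\begin{proof}
The first line on the right of \eqref{idI} is $O(\eta^0)$. By \eqref{small} and Lemma \ref{coer},
\[
|a\,y\cdot R|\leq C\big(|y|^2+\rho\,\vartheta^2(1-\chi)\big)\leq C\eta^0 .
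\]
In $\Omega$ the continuity equation gives $V\cdot\nabla X=-\bar\rho W''(\bar\rho)\dive V$, so that
\[
\Pi=\Big(\rho\big(W'(\rho)-W'(\bar\rho)\big)-\bar\rho W''(\bar\rho)(\rho-\bar\rho)\Big)\dive V .
\]
In $E$ this is $O((\rho-\bar\rho)^2)=O(F)$. Outside $E$ we use the definition of $\Pi$, the bounds \eqref{small}, and $\rho|W'(\rho)|\leq C(\rho+W(\rho))$:
\[
|\Pi|\leq C|\vartheta|\big(\rho+\chi+W(\rho)\big)\leq CF .
\]
For the two terms containing $\epsilon$ we have, for every $\delta>0$,
\[
\epsilon\int a|v|\,d\mu\leq\delta\Psi+C_\delta\,\epsilon^2(1+\Psi).
\]
The time component of the current in \eqref{idI} belongs to $C([0,T];L^1)$, so we may integrate over $(0,t)\times\mathbb{T}^n$. Choosing first $\delta$ and then $\epsilon_0$ small, we get
\[
\Psi(t)\leq C\big(\Psi(0)+\epsilon^2\big)+C\int_0^t\Psi(\tau)\,d\tau,
\]
and \eqref{stabI} follows from Gronwall's lemma.

By Lemma \ref{coer}, $|\rho-\bar\rho|\leq C\sqrt F$ in $E$, and $|\rho-\bar\rho|\leq CF$ where $\rho>\rho_*$. At the remaining points $|\rho-\bar\rho|$ is bounded and $|\vartheta||\rho-\bar\rho|\leq CF$, so \eqref{split} applies. This proves \eqref{convI} for $\rho$. By \eqref{TS},
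\[
|J-\bar J|+|\TT-\bar\TT|\leq C\big(\eta^0+a|y|+|\rho-\bar\rho|\big),
\]
which gives the rest of \eqref{convI}. Under the assumptions of the last statement, $\Psi(0)\to0$ by the first expression in \eqref{etaI}. Indeed, $|J^0|+|\TT^{0\beta}|\leq C\TT^{00}$ is bounded in $L^1$ at $t=0$, so the convergence holds against continuous functions.
\end{proof}

It remains to construct data with small $\Psi(0)$. A rotational flow has no phase function, and it must be approximated by many vortices. The next lemma, which we use in both regimes, places them at random.

\begin{lemma}\label{phase}
Let $D_j=\hbar\partial_j-iV_j(0,\cdot)$, $1\leq j\leq n$. For $\hbar\leq\frac12$ there is a Lipschitz map $\psi:\mathbb{T}^n\to\mathbb{C}$ such that
\[
|\psi|\leq1,\qquad\int|D\psi|^2\,dx\leq C\hbar|\log\hbar|,\qquad\big|\{|\psi|<1\}\big|\leq C\hbar^4 .
\]
\end{lemma}

\begin{proof}
Take finitely many smooth real functions $\zeta_l$, supported in coordinate balls with centers $x_l$ and radii $O(\sqrt\hbar)$, such that $\sum\zeta_l^2=1$ and $\sum|\nabla_x\zeta_l|^2\leq C/\hbar$. Let $\gamma_l$ be independent standard complex Gaussians, and set
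\[
Z(x)=\sum_l\gamma_l\,\zeta_l(x)\exp\Big(\frac i\hbar\sum_{j}V_j(0,x_l)(x-x_l)^j\Big),\qquad\psi=\frac{Z}{\max(|Z|,\hbar^2)} .
\]
Then $|D\psi|\leq|DZ|/\max(|Z|,\hbar^2)$ a.e. At a fixed point, $(Z,D_jZ)$ is a centered complex Gaussian vector with $\mathbb{E}|Z|^2=1$ and $\mathbb{E}|D_jZ|^2\leq C\hbar$. Writing $D_jZ$ as a multiple of $Z$ plus an independent centered variable, we find $\mathbb{E}(|D_jZ|^2\mid Z)\leq C\hbar(1+|Z|^2)$. Since $|Z|^2$ has the exponential law,
\[
\mathbb{E}|D\psi|^2\leq C\hbar\int_0^\infty\frac{(1+r)e^{-r}}{\max(r,\hbar^4)}\,dr\leq C\hbar|\log\hbar|,\qquad\mathbb{P}(|\psi|<1)\leq\hbar^4 .
\]
We integrate in $x$. By Markov's inequality, some realization satisfies both bounds.
\end{proof}

We call the flow \emph{potential} if $V_j=\partial_j\theta$, $1\leq j\leq n$, in $\overline\Omega\cap\{t=0\}$ for some $\theta\in C^2(\mathbb{T}^n)$.

\begin{proposition}\label{dataI}
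For every regular liquid body there are initial data with $\Psi(0)\leq C\epsilon|\log\epsilon|$, and with $\Psi(0)\leq C\epsilon$ if the flow is potential.
\end{proposition}

\begin{proof}
Take $\phi(0)=\sqrt{\max(\bar\rho,1)}\,q(\vartheta/\epsilon)\psi$, and determine $\partial_t\phi(0)$ from
\begin{equation}\label{dt}
V\cdot(\hbar\nabla\phi-iV\phi)=0 .
\end{equation}
Then $|v|+|y|\leq C|D\phi(0)|$. Since $\rho$ is bounded, $F\leq C|\rho-\bar\rho|$. Therefore
\[
\eta^0\leq C\big(\epsilon^2+e^{-c|\vartheta|/\epsilon}+q(\vartheta/\epsilon)^2|D\psi|^2+\one_{\{|\psi|<1\}}\big),
\]
and Lemma \ref{phase} gives the first bound. For a potential flow take instead $\psi=e^{i\theta/\hbar}$, for which $|D\psi|\leq C|\vartheta|(1-\chi)$.
\end{proof}

\begin{remark}
Every smooth barotropic liquid with sound speed $0<c_s<1$ arises from some $W$. Let $\mathsf n$ be its particle density and $h$ its enthalpy, so that $dp=\mathsf n\,dh$ and $d\log\mathsf n/d\log h=c_s^{-2}$. Then $\bar\rho=\mathsf n/h$ has positive derivative with respect to $h$. Changing the unit of particle number, we may assume $\bar\rho=1$ at $p=0$, and we call $\lambda$ the value of $h^2$ there. The relations $W'(\bar\rho)=h^2-\lambda$ and $W(1)=0$ define $W$ on the range of the flow, and we continue it so that \eqref{W} holds.
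\end{remark}

\section{The thin--wall limit for nearly degenerate vacua}\label{sec:II}
We now turn to regime (II), in which $\hbar^2=\epsilon$ and $U(\rho)=\lambda\rho+W(\rho)/\epsilon$.

\begin{definition}\label{capdrop}
A \emph{regular capillary drop} is a solution of \eqref{drop} with $\vartheta$ smooth and $V\in C^\infty(\overline\Omega)$ future timelike. Its current and its stress--energy tensor are
\[
\bar J=\chi V,\qquad\bar\TT=\chi(V\otimes V+pg)-\sigma(g-N\otimes N)\delta_\Gamma,
\]
where $\delta_\Gamma$ is defined by $\nabla\chi=-N\delta_\Gamma$.
\end{definition}

No sign condition on the pressure is needed here. We extend $V$ to a smooth future timelike field on $\MM$, and we let $p=\frac12(X-\lambda)$ everywhere. Then
\begin{equation}\label{smallII}
|R-V\dive V|\leq C|\vartheta|(1-\chi).
\end{equation}
Multiplying $\vartheta$ by a positive function, we arrange that $\nabla\vartheta=N$ on $\Gamma$. Let $\nu=\nabla\vartheta+X^{-1}(V\cdot\nabla\vartheta)V$ be the projection of $\nabla\vartheta$ on the spacelike hyperplane $V^\perp$, and set
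\[
\xi=\frac{\nu}{\sqrt{\nu\cdot\nu+\vartheta^2}},\qquad\kappa=1-\xi\cdot\xi=\frac{\vartheta^2}{\nu\cdot\nu+\vartheta^2},\qquad b=\xi\cdot\nabla_\xi V,\qquad A=\mathcal L_V\xi-b\,\xi .
\]
Here $(\mathcal L_V\xi)_\alpha=V^\beta\nabla_\beta\xi_\alpha+\xi^\beta\nabla_\alpha V_\beta$ is the Lie derivative of the one--form $\xi$. These fields are smooth, $\xi\cdot V=0$ everywhere, and $\xi=N$ on $\Gamma$. The function $b$ is the rate at which the flow stretches the wall. We claim that
\begin{equation}\label{geom}
\kappa\simeq\vartheta^2,\qquad|A\cdot\xi|\leq C\vartheta^2,\qquad|A|+|p-\sigma\dive\xi|+|V\cdot\nabla\vartheta|\leq C|\vartheta| .
\end{equation}
Indeed, $V\cdot\nabla\vartheta$ vanishes on $\Gamma$, whence $A\cdot\xi=b\kappa-\frac12V\cdot\nabla\kappa=O(\vartheta^2)$. The pullback of $\xi$ to $\Gamma$ is zero and $V$ is tangent to $\Gamma$, so the pullback of $\mathcal L_V\xi$ is zero too. Thus on $\Gamma$ the field $A$ is both parallel and orthogonal to $N$, and it vanishes. Finally, $\dive\xi=H-\frac12N\cdot\nabla\kappa=p/\sigma$ on $\Gamma$.

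We keep the notation \eqref{vy} and introduce
\[
s=\frac{f(a)}{\hbar},\qquad\Phi=\int_0^af,\qquad w=v+s\xi .
\]
A planar wall with normal $\xi$ has $v=-s\xi$, so $w$ is the relative drift velocity. Note that
\begin{equation}\label{dPhi}
\nabla\Phi=sv=sw-s^2\xi,\qquad V\cdot\nabla\Phi=sV\cdot w,\qquad0\leq\Phi\leq\sigma .
\end{equation}
The quantities
\[
M=\frac{W(\rho)}{2\epsilon}-\frac{s^2}{2}\,\xi\cdot\xi=\frac{\kappa s^2}{2}+\frac{W(\rho)}{2\epsilon}\one_{\{\rho>1\}},\qquad B=(\Phi-\sigma\chi)\vartheta=|\Phi-\sigma\chi||\vartheta|
\]
are nonnegative. In this section the relative entropy is defined by
\[
\eta=-(Q[w]+Q[y])V+(M+B)V,\qquad\Psi(t)=\int\eta^0\,d\mu,
\]
and \eqref{dec} gives $\eta^0\simeq|w|^2+|y|^2+M+B$.

Two correctors are needed. The first involves $k=\rho-\Phi/\sigma$. As a function of $a$, it is smooth on $[0,1]$, vanishes at both endpoints, and equals $\rho-1$ for $a\geq1$. Hence
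\[
|k|\leq Cm,\qquad\text{where }m=f(a)+(\rho-1)_+ .
\]
For the second, let $z:(0,1)\to\mathbb{R}$ be the inverse of $q$, so that $z'=-1/f$. Given $L\geq1$, put
\[
z_L=\max(-L,\min(z,L)),\qquad I_L=\{a\in(0,1):|z(a)|\geq L\},
\]
and let $G=fz_L$ on $(0,1)$ and $G=0$ elsewhere. Then $G'=f'z_L-\one_{\{|z|<L\}}$ on $(0,1)$, and
\begin{equation}\label{Gb}
|G|\leq Lf,\qquad|G'|+|G|/a\leq CL,\qquad|I_L|\leq Ce^{-c_0L}
\end{equation}
for some $c_0>0$. All constants below are independent of $L$.

\begin{theorem}\label{relII}
Let $\phi$ be as in Definition \ref{ws}, with $\epsilon\leq1$, and let $(\Omega,V)$ be a regular capillary drop. For every $L\geq1$, the divergence of
\[
\eta_L=\eta-pkV-\hbar\,b\,G(a)w
\]
is an integrable function, and
\begin{equation}\label{idII}
|\dive\eta_L|\leq CL(\eta^0+m)+Cs^2\one_{I_L}(a).
\end{equation}
\end{theorem}

\begin{proof}
Expanding $Q[w]=Q[v+s\xi]$ and using $sv=\nabla\Phi$, we find
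\begin{equation}\label{SII}
\ST=Q[w]+Q[y]+(p\rho-M+\xi\cdot\nabla\Phi)g-\nabla\Phi\otimes\xi-\xi\otimes\nabla\Phi-s^2\xi\otimes\xi .
\end{equation}
Since $\xi\cdot V=0$, this gives
\begin{equation}\label{etaII}
\eta=-\ST V+p\rho V+(\xi\cdot\nabla\Phi)V-(V\cdot\nabla\Phi)\xi+BV .
\end{equation}
By \eqref{divSV}, \eqref{SII} and $\nabla p=\frac12\nabla X$,
\begin{align*}
\dive(-\ST V+p\rho V)={}&-(Q[w]+Q[y]):\nabla V+(M-\xi\cdot\nabla\Phi)\dive V+bs^2\\
&+\nabla^\alpha\Phi\,\xi^\beta(\nabla_\alpha V_\beta+\nabla_\beta V_\alpha)+p\,V\cdot\nabla\rho-a\,y\cdot(R-V\dive V).
\end{align*}
In the next two terms of \eqref{etaII} the second derivatives of $\Phi$ cancel, and in distributions
\[
\dive\big((\xi\cdot\nabla\Phi)V-(V\cdot\nabla\Phi)\xi\big)=\big(\nabla_V\xi-\nabla_\xi V+\xi\dive V-V\dive\xi\big)\cdot\nabla\Phi .
\]
The function $\chi\vartheta$ is Lipschitz, so \eqref{geom} and \eqref{dPhi} give
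\[
\dive(BV)=\vartheta s\,V\cdot w+(\Phi-\sigma\chi)V\cdot\nabla\vartheta+B\dive V=O(\eta^0).
\]
Outside $\Omega$ we have $\rho|\vartheta|=B/\sigma+k|\vartheta|$. By \eqref{smallII}, it follows that $a\,y\cdot(R-V\dive V)=O(\eta^0+m)$. Adding up,
\[
\dive\eta=A\cdot\nabla\Phi+b(\xi\cdot\nabla\Phi+s^2)+\big(p\,V\cdot\nabla\rho-(\dive\xi)V\cdot\nabla\Phi\big)+O(\eta^0+m).
\]
We treat the three terms by means of \eqref{geom} and \eqref{dPhi}:
\begin{align*}
A\cdot\nabla\Phi&=sA\cdot w-s^2A\cdot\xi=O(\eta^0),\\
b(\xi\cdot\nabla\Phi+s^2)&=bs\,\xi\cdot w+b\kappa s^2=bs\,\xi\cdot w+O(\eta^0),\\
p\,V\cdot\nabla\rho-(\dive\xi)V\cdot\nabla\Phi&=\dive(pkV)-k\dive(pV)+(p/\sigma-\dive\xi)\,sV\cdot w\\
&=\dive(pkV)+O(\eta^0+m).
\end{align*}
The last step is where the Young--Laplace law is used. We have obtained
\begin{equation}\label{step1}
\dive(\eta-pkV)=bs\,\xi\cdot w+O(\eta^0+m).
\end{equation}

The term $bs\,\xi\cdot w$ is only linear in $w$, and we cancel it with the second corrector. Write $\hbar Gw=\hbar Gv+Gf\xi$. For $0<a<1$ we have $a(U'(\rho)-X)=ff'/\epsilon-2pa$. Hence \eqref{ampl} and the chain rule give
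\begin{align*}
\dive(\hbar Gv)&=G'\,v\cdot v+z_Lf's^2+\frac Ga\,y\cdot y+2G\,V\cdot y-2paG,\\
\dive(Gf\xi)&=(G'+z_Lf')\,s\,\xi\cdot v+Gf\dive\xi,
\end{align*}
where the right--hand sides are understood to be zero outside $\{0<a<1\}$. The terms containing $G'$ or $z_Lf'$ add up to
\[
G'\,v\cdot w+z_Lf'(s\,\xi\cdot w+\kappa s^2)=(z_Lf'-G')\,s\,\xi\cdot w+G'\,w\cdot w+z_Lf'\kappa s^2 .
\]
Now $z_Lf'-G'=\one_{\{|z|<L\}}$. By \eqref{Gb} and $f^2\leq Cm$, all the other terms are $O(L(\eta^0+m))$, and so is $\hbar G\,w\cdot\nabla b$. Therefore
\[
\dive(\hbar bGw)=bs\,\xi\cdot w\,\one_{\{|z(a)|<L\}}+O\big(L(\eta^0+m)\big).
\]
We subtract this from \eqref{step1}. What remains of the linear term is $bs\,\xi\cdot w\,\one_{I_L}(a)$, and Young's inequality gives \eqref{idII}.
\end{proof}

The right--hand side of \eqref{idII} is controlled by the next lemma, which does not use the equation.

\begin{lemma}\label{tails}
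Let $I\subset(0,1)$ be a finite union of intervals. At every time,
\[
\int s^2\one_I(a)\,d\mu\leq C(\Psi+|I|),\qquad\int m\,d\mu\leq C\big(\sqrt{\epsilon\Psi}+\epsilon\Psi+\epsilon\big).
\]
\end{lemma}

\begin{proof}
The field $\hat\xi=\xi-(\xi^0/V^0)V$ is tangent to the time slices, and $\hat\xi\cdot\xi=1-\kappa$. Hence
\begin{equation}\label{sid}
s=-\hat\xi\cdot v+\hat\xi\cdot w+\kappa s=-\hbar\,\hat\xi\cdot\nabla a+O\big(\sqrt{\eta^0}\big).
\end{equation}
Multiplying by $s\one_I(a)$ and by $\hbar\one_{(0,1)}(a)$ in turn, we get
\[
\tfrac12s^2\one_I(a)\leq-\hat\xi\cdot\nabla\int_0^af\one_I+C\eta^0,\qquad f(a)\leq-\epsilon\,\hat\xi\cdot\nabla\min(a,1)+C\sqrt{\epsilon\eta^0}.
\]
Integration by parts on the slice proves the first bound, and the second for $f(a)$. For $\rho>1$, \eqref{W} gives $\rho-1\leq C(\sqrt{W(\rho)}+W(\rho))\leq C(\sqrt{\epsilon M}+\epsilon M)$, which completes the proof.
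\end{proof}

Since $V\cdot\nabla\chi=0$, we have $\delta_\Gamma=-\hat\xi\cdot\nabla\chi$. In particular $\bar\TT(t)$ is a measure on $\mathbb{T}^n$ for every $t$.

\begin{theorem}\label{thmII}
In regime {\rm(II)}, let $(\Omega,V)$ be a regular capillary drop on $[0,T]$. There are $C$, $\Lambda$ and $\epsilon_0>0$ such that, for $\epsilon\leq\epsilon_0$, every conservative finite energy solution of \eqref{kg} with $\Psi(0)\leq1$ satisfies, for all $t\in[0,T]$,
\begin{gather}
\Psi(t)\leq C\big(\Psi(0)+\epsilon\big)^{\exp(-\Lambda t)},\label{stabII}\\
\|(\rho-\chi)(t)\|_{L^1}+\|(J-\bar J)(t)\|_{L^1}+\|(\TT-\bar\TT)(t)\|_{C^1(\mathbb{T}^n)^*}\leq C\big(\Psi(t)+\epsilon\big)^{1/2}.\label{convII}
\end{gather}
Moreover, assume that at $t=0$, as $\epsilon\to0$, we have $\rho\to\chi$ in $L^1$, and $J^0\to\bar J^0$, $\TT^{0\beta}\to\bar\TT^{0\beta}$ in $\mathcal D'(\mathbb{T}^n)$. Then $\sup_{[0,T]}\Psi\to0$.
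\end{theorem}

\begin{proof}
By Lemma \ref{tails}, $\int m\,d\mu\leq(\delta+C\epsilon)\Psi+C_\delta\epsilon$ for every $\delta>0$. Hence, if $\epsilon$ and $\hbar L$ are smaller than a fixed constant,
\[
\int|\eta_L^0-\eta^0|\,d\mu\leq C\int m\,d\mu+C\hbar L\int(m+|w|^2)\,d\mu\leq\tfrac12\Psi+C\epsilon .
\]
Also $\eta_L^0\in C([0,T];L^1)$, because $f(a)\mathsf e$ and $G(a)\mathsf e$ are Lipschitz functions of $\phi$. Put $Y=\Psi+\epsilon$ and integrate \eqref{idII} over $(t_1,t)\times\mathbb{T}^n$. Lemma \ref{tails} and \eqref{Gb} give
\[
Y(t)\leq CY(t_1)+Ce^{-c_0L}+CL\int_{t_1}^tY(\tau)\,d\tau,
\]
and by Gronwall's lemma
\begin{equation}\label{gron}
Y(t)\leq C_1e^{C_1L(t-t_1)}\big(Y(t_1)+e^{-c_0L}\big),\qquad0\leq t_1\leq t\leq T .
\end{equation}
The choice $L=1$, $t_1=0$ shows that $Y\leq K$ on $[0,T]$, for a constant $K\geq1$. Next we take
\[
L=1+c_0^{-1}\log\big(K/Y(t_1)\big).
\]
Since $Y\geq\epsilon$, we have $1\leq L\leq C|\log\epsilon|$, so this choice is admissible for small $\epsilon_0$. With $\Lambda=2C_1/c_0$, \eqref{gron} becomes
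\[
Y(t)\leq C\big(Y(t_1)/K\big)^{1-\Lambda(t-t_1)/2}.
\]
As $1-r/2\geq e^{-r}$ for $0\leq r\leq1$, we get $Y(t)\leq CY(t_1)^{\exp(-\Lambda(t-t_1))}$ whenever $t-t_1\leq1/\Lambda$. At most $\Lambda T+1$ iterations prove \eqref{stabII}.

We turn to \eqref{convII}, recalling that $Y\leq K$. By \eqref{split},
\begin{equation}\label{PhiL1}
\|\Phi-\sigma\chi\|_{L^1}\leq C\Psi^{1/2}.
\end{equation}
Since $\rho-\chi=k+(\Phi-\sigma\chi)/\sigma$ and $J-\bar J=(\rho-\chi)V+ay$, the bounds for $\rho$ and $J$ follow. From \eqref{TS}, \eqref{SII} and \eqref{dPhi},
\[
\TT=\rho(V\otimes V+pg)-s^2(g-\xi\otimes\xi)+O\big(\eta^0+(a+s)\sqrt{\eta^0}\big).
\]
By \eqref{sid}, $s^2=-\hat\xi\cdot\nabla\Phi+O(s\sqrt{\eta^0})$. Lemma \ref{tails} with $I=(0,1)$ bounds $s$ in $L^2$, so both remainders are $O(\Psi^{1/2})$ in $L^1$. Moreover
\[
-\hat\xi\cdot\nabla\Phi-\sigma\delta_\Gamma=-\hat\xi\cdot\nabla(\Phi-\sigma\chi)
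\]
is $O(\Psi^{1/2})$ in $C^1(\mathbb{T}^n)^*$, by \eqref{PhiL1}. As $\xi=N$ on $\Gamma$, this proves \eqref{convII}.

For the last statement, \eqref{SV} and \eqref{etaII} give
\[
\eta^0=-(\TT V+XJ)^0+V^0\big(p\rho+\hat\xi\cdot\nabla\Phi+B\big).
\]
At $t=0$ the convergence of $\rho$ implies $\Phi\to\sigma\chi$ in $L^1$. So the second term tends to $V^0(p\chi-\sigma\delta_\Gamma)$ in distributions. The first tends to the opposite limit, because $\bar\TT V+X\bar J=(p\chi-\sigma\delta_\Gamma)V$. Thus $\Psi(0)\to0$, and \eqref{stabII} applies.
\end{proof}

\begin{proposition}\label{dataII}
For every regular capillary drop there are initial data with $\Psi(0)\leq C\sqrt\epsilon\,|\log\epsilon|$, and with $\Psi(0)\leq C\epsilon^2$ if the flow is potential.
\end{proposition}

\begin{proof}
Take $\phi(0)=q(\vartheta/\epsilon)\psi$, with $\psi$ from Lemma \ref{phase}, and impose \eqref{dt}. Then $V\cdot w=V\cdot y=0$, so it is enough to estimate the spatial components $w_j$, $y_j$. Almost everywhere on $\{|\psi|=1\}$ we have $w_j=s(\xi_j-\partial_j\vartheta)=O(s|\vartheta|)$, and hence
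\[
\eta^0\leq C\big(\vartheta^2/\epsilon+|\vartheta|\big)e^{-c|\vartheta|/\epsilon}+Cq(\vartheta/\epsilon)^2|D\psi|^2 .
\]
The first term has integral $O(\epsilon^2)$. The set $\{|\psi|<1\}$ has measure $O(\epsilon^2)$, and on it $\eta^0\leq C(\epsilon^{-1}+|D\psi|^2)$. This proves the first bound. For a potential flow we take again $\psi=e^{i\theta/\hbar}$.
\end{proof}

\begin{remark}
We do not develop a Cauchy theory for \eqref{drop} in Sobolev spaces, but regular capillary drops are abundant. In Minkowski space, \emph{every} real analytic timelike boundary $\Gamma$ with $\lambda+2\sigma H>0$ is the wall of one for a short time. To see this, prescribe any analytic $\theta$ on $\Gamma_0=\Gamma\cap\{t=0\}$. By the Cauchy--Kovalevskaya theorem, solve $\nabla^\Gamma\theta\cdot\nabla^\Gamma\theta=-(\lambda+2\sigma H)$ on $\Gamma$ near $\Gamma_0$, with future directed gradient. By the same theorem, continue $\theta$ to a spacetime neighborhood of $\Gamma_0$ so that $\Box\theta=0$ and $N\cdot\nabla\theta=0$ on $\Gamma$. Then extend its Cauchy data at $t=0$ smoothly to $\mathbb{T}^n$, with $\partial_t\theta<-|\nabla_x\theta|$, and solve the wave equation. By finite speed of propagation $\theta$ is unchanged near $\Gamma_0$, and $V=\nabla\theta$ solves \eqref{drop} for small $T$. The stationary Q--ball corresponds to a ball of radius $r$ and $\theta=-t\sqrt{\lambda+2\sigma(n-1)/r}$.
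\end{remark}

\begin{remark}\label{weak}
For every $n$, every $W$ as in \eqref{W} and all finite energy data, there is a weak solution of \eqref{kg} on $\MM$ to which Theorem \ref{thmI}, or Theorem \ref{thmII}, extends. Let $W_j\leq W$ be the $C^1$ function which equals $W$ on $[0,j]$ and is affine beyond. The corresponding nonlinearity is globally Lipschitz, so the solution $\phi_j$ exists on $\MM$. It satisfies \eqref{cons} by the linear theory, since $\Box\phi_j\in C([0,T];L^2)$. Large values of $\rho$ enter our proofs only through a fixed linear lower bound on $W$ and through $0\leq\rho W'\leq CW$. Both hold for $W_j$, uniformly for large $j$, and hence so do \eqref{stabI} and \eqref{stabII}.

At fixed $\epsilon$, a subsequence of $(\phi_j,\partial_t\phi_j)$ converges weakly in $H^1\times L^2$ at every time. As in \cite{Str}, the limit solves \eqref{kg}, because the bound $\rho|W_j'|\leq C(1+W_j)$ makes the nonlinear terms equi--integrable. The estimates on $\Psi$ pass to the limit, by convexity in $\nabla\phi$ and Fatou's lemma. Finally, \eqref{convI} and \eqref{convII} were obtained from $\Psi$ at a fixed time, without the equation.
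\end{remark}

\begin{remark}
The estimates \eqref{stabI} and \eqref{stabII} differ because of the energy of the wall. In regime (I) it is of order $\epsilon$ and can be left in the relative entropy, so the stability estimate is linear. In regime (II) it is of order one and has to be subtracted, which exposes the stretching term in \eqref{step1}. The decay of the exponent in \eqref{stabII} comes only from the logarithmic growth of $z$ at the two wells, and we do not claim that it is sharp.
\end{remark}

\end{document}
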